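\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bfseries Existence and Uniqueness of Canonical Positive-Definite Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the domains on which canonical positive-definite completions always exist, and those on which they are always unique. Every partially reproducing kernel on a domain has a canonical completion if and only if the domain is a chordal graph. No continuity, separability or countability is assumed. On a chordal domain, uniqueness holds for every kernel if and only if no two points have a densely ordered chain of minimal separators. In particular it fails on the band, where it had been expected to hold. It also fails for every continuous positive-definite function on an interval that has more than one extension.
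\end{abstract}

\section{Introduction}

Let $\Omega$ be a \emph{domain} on a set $X$, that is, a symmetric subset of $X\times X$ containing the diagonal. We regard $\Omega$ as a graph on $X$. A function $K_\Omega:\Omega\to\R$ is a \emph{partially reproducing kernel} if it is symmetric and positive semidefinite on every clique. A \emph{completion} is a reproducing (positive semidefinite) kernel $K$ on $X$ that extends it. Following Waghmare and Panaretos \cite{WP}, we call $K$ \emph{canonical} if
\begin{equation}\label{eq:can}
K(x,y)=\langle K(x,\cdot)|_S,\,K(y,\cdot)|_S\rangle_{\cH(K|_{S\times S})}
\quad\text{whenever $S$ separates $x$ from $y$ in $\Omega$.}
\end{equation}
This says that the centred Gaussian process with covariance $K$ has the global Markov property with respect to $\Omega$.

For finite $X$ and strictly positive data, the canonical completion is the determinant-maximizing completion of Dym and Gohberg \cite{DG} and of Grone, Johnson, S\'a and Wolkowicz \cite{GJSW}; see also \cite{SK}. By \cite[Theorem 7]{GJSW}, every partially reproducing kernel on a finite graph has a completion exactly when the graph is \emph{chordal}, meaning that it has no induced cycle of length four or more.

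For infinite $X$, existence and uniqueness were proved in \cite{WP0,WP} for serrated domains, which are unions of finitely many squares. In \cite{WP} existence is extended to finite junction trees. The main theorem of \cite{WP} gives existence for continuous kernels on \emph{regular} domains $\bigcup_t[t,b(t)]^2\subset[0,1]^2$, where $b$ is strictly increasing and $b(t)>t$. Uniqueness on regular domains is conjectured there, as is uniqueness of the canonical extension of a positive-definite function. Other work on infinite graphs concerns the equivalence of Markov properties \cite{MR}, or the existence of tree-decompositions into cliques \cite{JK,PRS}, which an infinite chordal graph need not have.

\subsection{Contributions}

Our main result removes the hypotheses on the kernel and finds the exact class of domains.

\begin{theorem}[Existence]\label{thm:A}
Let $\Omega$ be a domain on an arbitrary set. Every partially reproducing kernel on $\Omega$ has a canonical completion if and only if $\Omega$ is chordal.
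\end{theorem}

In a chordal graph the minimal separators of two points are totally ordered (Lemma \ref{lem:graph}). Their order type decides uniqueness.

\begin{theorem}[Uniqueness]\label{thm:B}
Let $\Omega$ be chordal. Every partially reproducing kernel on $\Omega$ has exactly one canonical completion if and only if there is no pair of points whose minimal separators contain a subset ordered like $\mathbb Q$.
\end{theorem}

Regular domains are interval graphs, hence chordal. If $t_1<t_2<b(t_1)$, then $[t,b(t))$ is a minimal separator of $t_1$ and $b(t_2)$ for each continuity point $t\in(t_1,t_2)$ of $b$. These separators are ordered like an uncountable set of reals. So on every regular domain canonical completions always exist, and the uniqueness conjecture fails. Theorem \ref{thm:C} shows that it fails even for the kernel $e^{-|x-y|}$ on a band.

The obstacle to existence is that (\ref{eq:can}) is not preserved by pointwise limits, and that it may have to hold at uncountably many separators. We take a minimal compact set of completions that is closed under gluing, and prove that it is a single point. The proof is nonconstructive and does not use the existence theorem of \cite{WP}. Taking a minimal set for a semicontinuous product is the device of Ellis \cite{El}, and points of weak-to-norm continuity are used in the spirit of Namioka \cite{Na}. Krylov's Markov selection \cite{Kry} also starts from compact sets closed under pasting, though it proceeds differently.

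\subsection{Organization of the Article}

Section \ref{sec:pre} fixes notation. Section \ref{sec:chain} contains the main argument, for a totally ordered family of separators. Sections \ref{sec:exist} and \ref{sec:unique} prove Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:pd} treats positive-definite functions.

\section{Preliminaries and Notation}\label{sec:pre}

\subsection{Reproducing Kernels}

Two families of vectors in a Hilbert space are \emph{conditionally orthogonal} given a third if their components orthogonal to the closed span of the third are mutually orthogonal. This remains true when members of the first two families are added to the third, since the span then grows by a subspace of each of two orthogonal spaces. As is customary, we call this property \emph{weak union}. Writing $K(x,y)=\langle\varphi_x,\varphi_y\rangle$, equation (\ref{eq:can}) says that $\varphi_x$ and $\varphi_y$ are conditionally orthogonal given $(\varphi_s)_{s\in S}$.

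Let $X=A\cup B$ and $S=A\cap B$, and let $K,K'$ be reproducing kernels that agree on $S\times S$. Their \emph{gluing} $K\star K'$ at $(A,B)$ equals $K$ on $A\times A$ and $K'$ on $B\times B$, and
\[
(K\star K')(v,w)=\langle K(v,\cdot)|_S,\,K'(w,\cdot)|_S\rangle\qquad(v\in A,\ w\in B).
\]
It is the Gram kernel obtained by joining the two Hilbert spaces orthogonally along their common subspace. This is the $2$-serrated completion of \cite{WP}. We say that $K$ is \emph{Markov at} $(A,B)$ if $K\star K=K$.

Sets of kernels carry the topology of pointwise convergence. Among kernels with a fixed diagonal and a fixed restriction to $S\times S$, the map $K\mapsto K(v,\cdot)|_S$ is bounded and weakly continuous. Hence \emph{gluing is continuous in each variable separately}.

\subsection{Graphs}

Write $N(D)$ for the set of neighbours of $D$ outside $D$, and $N[D]=D\cup N(D)$. A \emph{clique separation} is a pair $(A,B)$ with $A\cup B=X$, with $A\cap B$ a clique, and with no edge between $A\setminus B$ and $B\setminus A$. Put $(A,B)\le(A',B')$ if $A\subset A'$ and $B\supset B'$. Two separations are \emph{nested} if they become comparable after possibly swapping the sides of one of them. The clique separations form a compact subset of $2^X\times2^X$, on which both relations are closed.

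For nonadjacent $x,y$, let $\Sigma(x,y)$ be the set of minimal $x$--$y$ separators. If $C_S\ni x$ and $D_S\ni y$ are the components of $X\setminus S$, then minimality means $N(C_S)=N(D_S)=S$. Put $\sigma_S=(X\setminus D_S,\,S\cup D_S)$. The following facts are standard; see \cite{Di}.

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item[(a)] If $C\ni x$ and $D\ni y$ are disjoint connected sets with no edge between them, some $S\in\Sigma(x,y)$ has $S\subset N(C)$, $C\subset C_S$ and $D\subset D_S$. In particular, every separator contains a minimal one.
\item[(b)] If $\Omega$ is chordal, the $\sigma_S$ with $S\in\Sigma(x,y)$ are clique separations and are totally ordered.
\item[(c)] If $(A,B)$ is a clique separation, an induced path with both ends in $A$ lies in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $S=N(D')$, where $D'$ is the component of $X\setminus N[C]$ containing $D$.

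(b) Two nonadjacent points of $S$, joined by shortest paths through $C_S$ and $D_S$, would give an induced cycle. So $S$ is a clique. Another member $S'$, being a clique, misses $D_S$ or $C_S$. In the first case $D_S\subset D_{S'}$. In the second $C_S\subset C_{S'}$, so $S$ misses $D_{S'}$ and $D_{S'}\subset D_S$.

(c) An excursion out of $A$ would begin and end at two nonconsecutive vertices of the path in the clique $A\cap B$.
\end{proof}

\section{Completion along a Chain}\label{sec:chain}

Let $T$ be a totally ordered set that is compact in the order topology. Suppose that each element $z$ of a set $Z$ is assigned a nonempty interval $T_z\subset T$ that is both closed and open. Put
\[
S_t=\{z:t\in T_z\},\qquad A_t=\bigcup_{s\le t}S_s,\qquad B_t=\bigcup_{s\ge t}S_s,
\]
so that $A_t\cap B_t=S_t$. Write $\star_t$ for gluing at $(A_t,B_t)$.

\begin{theorem}\label{thm:chain}
Let $\cW$ be a nonempty compact set of reproducing kernels on $Z$ that agree with one another on every $S_t\times S_t$. If $\cW\star_t\cW\subset\cW$ for all $t$, then some $K\in\cW$ satisfies $K\star_tK=K$ for all $t$.
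\end{theorem}

Call a set \emph{invariant} if it is closed under every $\star_t$. By Zorn's lemma we may assume, \emph{throughout this section, that $\cW$ has no proper nonempty closed invariant subset}. We shall prove that $\cW$ is a point. All topological notions refer to $\cW$, and the letters $U,V,W,O$ denote nonempty open subsets of it.

\subsection{Contractions}

Let $\cH_t$ be the Hilbert space of the common kernel on $S_t$, with generators $k^t_z$. For $r\le t$, define the contraction $\Phi^K_{tr}:\cH_r\to\cH_t$ by $\langle\Phi^K_{tr}k^r_v,k^t_w\rangle=K(v,w)$. It is weakly continuous in $K$. The contractions of $K\star_uK'$ are
\begin{equation}\label{eq:phi}
\Phi^K_{tr}\ \ (t\le u),\qquad \Phi^{K'}_{tu}\Phi^K_{ur}\ \ (r\le u\le t),\qquad \Phi^{K'}_{tr}\ \ (u\le r).
\end{equation}
Consequently
\begin{equation}\label{eq:assoc}
(K_1\star_uK_2)\star_{u'}K_3=K_1\star_u(K_2\star_{u'}K_3)\qquad(u\le u').
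\end{equation}
Let $\cM_u=\{K:K\star_uK=K\}=\cW\star_u\cW$.

\begin{lemma}\label{lem:dense}
Each $\cM_u$ is dense. If $s'$ is the immediate successor of $s$, then $\Phi^K_{s's}$ does not depend on $K$.
\end{lemma}

\begin{proof}
By (\ref{eq:assoc}), $\cM_u\star_t\cW\subset\cM_u$ for $t\ge u$, and $\cW\star_t\cM_u\subset\cM_u$ for $t\le u$. By separate continuity $\overline{\cM_u}$ is invariant, so it equals $\cW$. Every level set of $K\mapsto\Phi^K_{s's}$ is closed, and is invariant by (\ref{eq:phi}).
\end{proof}

A \emph{source at $r$} is a finite tuple $\zeta=(\zeta_1,\dots,\zeta_m)\in\cH_r^m$, with the Hilbert norm. For $t\ge r$ we write
\[
\xi_t(K)=\Phi^K_{tr}\zeta,\qquad n_t(\zeta,V)=\sup_{K\in V}\|\xi_t(K)\|.
\]
A \emph{flat vector} on an interval $J\subset T$ is a family $h_t=\sum_ic_ik^t_{z_i}$, $t\in J$, where the sum is finite, $c_i\in\R^m$ and $J\subset T_{z_i}$. For such a family, $\Phi^K_{t't}h_t$ is the same for all $t\in J$ with $t\le t'$.

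\begin{lemma}\label{lem:flat}
Given $s\ge r$, $K_0\in\cW$ and $\eps>0$, there are an open interval $J\ni s$, a flat vector $h$ on $J$ and a neighbourhood $V$ of $K_0$ such that
\[
\|\xi_t(K)-h_t\|^2<\|\xi_t(K)\|^2-\|\xi_s(K_0)\|^2+\eps\qquad(K\in V,\ t\in J,\ t\ge r).
\]
\end{lemma}

\begin{proof}
Choose a finite combination $h_s$ of generators with $\|\xi_s(K_0)-h_s\|^2<\eps$, and let $J=\bigcap_iT_{z_i}$. The quantity $2\langle\xi_t(K),h_t\rangle-\|h_t\|^2$ is independent of $t$ and continuous in $K$. At $K_0$ it exceeds $\|\xi_s(K_0)\|^2-\eps$.
\end{proof}

We record three consequences.
\begin{itemize}
\item The function $\|\xi_t(K)\|$ is lower semicontinuous in the pair $(K,t)$.
\item The supremum $n_t(\zeta,V)$ can therefore be computed on any dense subset of $V$. Using $V\cap\cM_s$, we see that $n_t(\zeta,V)\le n_s(\zeta,V)$ for $s\le t$. It is also lower semicontinuous in $t$.
\item By Baire's theorem, $K\mapsto\|\xi_t(K)\|$ is continuous at the points of a dense $G_\delta$ set. At these points $\xi_t$ is norm continuous. We call them the \emph{continuity points} of $\xi_t$.
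\end{itemize}

The next lemma uses minimality to turn nonemptiness into density.

\begin{lemma}[Density Criterion]\label{lem:crit}
Suppose that a set $\cQ(\zeta,\eps)\subset\cW$ is given for each $r$, each source $\zeta$ at $r$ and each $\eps>0$. Assume that:
\begin{enumerate}
\item[(a)] for fixed $r$, any finitely many of these sets have a common point;
\item[(b)] $\cW\star_u\cQ(\zeta,\eps)\subset\overline{\cQ(\zeta,\eps)}$ for $u\le r$;
\item[(c)] for $u\ge r$, we have $K\star_u\cQ(\xi_u(K),\eps)\subset\overline{\cQ(\zeta,2\eps)}$ for all $K$ in a dense subset of $\cQ(\zeta,\eps)$.
\end{enumerate}
Then every $\cQ(\zeta,\eps)$ is dense.
\end{lemma}

\begin{proof}
Let $\cE_r$ be the intersection of the sets $\overline{\cQ(\zeta,\eps)}$ over all $\eps$ and all sources at $r$. It is nonempty by (a). By (b) and separate continuity, $\cW\star_u\cE_r\subset\cE_r$ for $u\le r$. By (c), passing to the limit first in the second factor and then in the first, $\cE_r\star_u\cE_u\subset\cE_r$ for $u\ge r$.

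If $r_1<\dots<r_k$, $K\in\cE_{r_1}$ and $K'\in\bigcap_{i\ge2}\cE_{r_i}$, it follows that $K\star_{r_2}K'$ lies in every $\cE_{r_i}$. By induction and compactness, $\bigcap_r\cE_r$ is nonempty. It is closed and invariant, so it equals $\cW$.
\end{proof}

\subsection{Lower Bounds at Intermediate Times}

\begin{lemma}\label{lem:lower}
If $n_t(\zeta,V)>c$, then there is $O\subset V$ such that $\|\xi_s(K)\|>c$ for all $K\in O$ and all $s\in[r,t]$.
\end{lemma}

\begin{proof}
Let $\cQ(\zeta,\eps)$ consist of the $K$ with $\|\xi_{s'}(K)\|^2\le\|\xi_s(K)\|^2+\eps$ for all $r\le s\le s'$. Conditions (b) and (c) of Lemma \ref{lem:crit} follow from (\ref{eq:phi}).

For (a), concatenate the given sources into one source $\zeta$, and let $\eps$ be the least of the given tolerances. Start from $t_0=r$ and any $K_0$. If there is a $t\ge t_i$ with
\[
\|\xi_t(K_i)\|^2\le\|\xi_{t_i}(K_i)\|^2-\eps,
\]
let $t_{i+1}$ be the least one, which exists by lower semicontinuity, and put $K_{i+1}=K_i\star_{t_{i+1}}K_i$. This leaves $\xi_t$ unchanged for $t\le t_{i+1}$, so the process stops after finitely many steps.

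By (\ref{eq:assoc}), the final kernel satisfies $\xi_s=\Phi_{st_i}\xi_{t_i}$ for all $i$ and all $s\ge t_i$. Thus from $t_i$ onward no component has larger norm than at $t_i$. Before $t_{i+1}$, or at all later times if $t_i$ is the last point, the total loss of squared norm since $t_i$ is less than $\eps$. Hence the final kernel lies in all the given sets.

So each $\cQ(\zeta,\eps)$ is dense. We may assume $c\ge0$. For small $\eps$, the open set $\{K\in V:\|\xi_t(K)\|^2>c^2+\eps\}$ is nonempty, so it meets $\cQ(\zeta,\eps)$. At a common point, $\|\xi_s\|>c$ for all $s\in[r,t]$. This persists on a neighbourhood, by joint lower semicontinuity and the compactness of $[r,t]$.
\end{proof}

\subsection{Stable Open Sets}

We next look for open sets on which the profile $t\mapsto n_t$ hardly changes when the set is shrunk. Define
\[
\omega_t(\zeta,V)=\max_j\,\sup_{O\subset V}\,\bigl[n_t(\zeta_j,V)-n_t(\zeta_j,O)\bigr],\qquad
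\omega(\zeta,V)=\sup_{t\ge r}\omega_t(\zeta,V).
\]
These quantities do not increase when $V$ shrinks.

\begin{lemma}\label{lem:paste}
Given $u$, $V$ and $V'$, there is $W$ with $V\star_uV'\subset\overline W$ and the following properties. If $\zeta$ is a source at $r\ge u$, then $\omega(\zeta,W)\le\omega(\zeta,V')$. If $\zeta$ is a source at $r\le u$, and $\|\xi_u-\zeta'\|\le\delta$ on $V$ for a source $\zeta'$ at $u$, then
\begin{equation}\label{eq:paste}
\omega(\zeta,W)\le\max\Bigl\{\sup_{r\le t<u}\omega_t(\zeta,V),\ \omega(\zeta',V')+2\delta\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
For open $O$, define the open sets
\[
O^-=\{K:K\star_uK'\in O\text{ for some }K'\},\qquad O^+=\{K:K'\star_uK\in O\text{ for some }K'\}.
\]
Put $W=V^-\cap V'^+$. It contains $(V\cap\cM_u)\star_u(V'\cap\cM_u)$, so $V\star_uV'\subset\overline W$.

Let $r\le t\le u$. By (\ref{eq:phi}), $n_t(\zeta_j,O^-)\le n_t(\zeta_j,O)$ for every $O$. Given $O\subset V^-$, choose $K\in O\cap\cM_u$ and $K'$ with $K\star_uK'\in V$. Since $(K\star_uK')\star_uK=K$, the set $O^-\cap V$ is nonempty. Therefore
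\[
n_t(\zeta_j,V^-)-n_t(\zeta_j,O)\le n_t(\zeta_j,V)-n_t(\zeta_j,O^-\cap V).
\]
Thus $\omega_t(\zeta,W)\le\omega_t(\zeta,V^-)\le\omega_t(\zeta,V)$. The same argument with $V'^+$ proves the assertion about sources at $r\ge u$.

Finally let $r\le u\le t$. The bound $\|\xi_u-\zeta'\|\le\delta$ holds on $V^-$, so $\|\Phi^K_{tr}\zeta-\Phi^K_{tu}\zeta'\|\le\delta$ on $W\cap\cM_u$. Hence $|n_t(\zeta_j,O)-n_t(\zeta_j',O)|\le\delta$ for all $O\subset W$. This gives $\omega_t(\zeta,W)\le\omega(\zeta',W)+2\delta\le\omega(\zeta',V')+2\delta$.
\end{proof}

\begin{lemma}\label{lem:stable}
For every source $\zeta$ and $\eps>0$, every $U$ contains a $V$ with $\omega(\zeta,V)<\eps$.
\end{lemma}

\begin{proof}
Let $\cQ(\zeta,\eps)$ be the union of all $V$ with $\omega(\zeta,V)<\eps$. We verify the hypotheses of Lemma \ref{lem:crit}. Condition (b) follows from Lemma \ref{lem:paste}. So does (c), if we take for $K$ a continuity point of $\xi_u$, with $\zeta'=\xi_u(K)$ and $\delta=\eps/2$. Since sources can be concatenated, (a) amounts to the claim that
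\[
\beta(\zeta):=\inf_V\omega(\zeta,V)=0\quad\text{for every source }\zeta.
\]

Suppose not. After scaling, there are $m$ and $c>0$ such that some $m$-tuple of norm less than $1$ has $\beta>c$. Let $e$ be the infimum of $\|\zeta\|^2$ over all $m$-tuples, at all times, with $\beta(\zeta)>c$. Fix $\eps>0$ with $e+\eps<1$ and $8\sqrt\eps<c^2$. Call an $m$-tuple \emph{critical} if $\beta(\zeta)>c$ and $\|\zeta\|^2<e+\eps$. For a source $\zeta$, put
\[
L_t(K)=\|\zeta\|^2-\|\xi_t(K)\|^2,\qquad
\lambda_t(\zeta)=\sup\{L_t(K):K\text{ a continuity point of }\xi_t\}.
\]
The loss $L_t(K)$ is upper semicontinuous in $(K,t)$. The supremum $\lambda_t(\zeta)$ can be computed on any dense set of continuity points. If $\{L_t\le c^2\}$ is dense in $V$, then $\omega_t(\zeta,V)\le c$.

\smallskip
\emph{Step 1. Let $\zeta$ be critical at $r$, and let $\{L_t\le c^2\}$ be dense in $V$ for each $t\in[r,u)$. If $K\in V$ is a continuity point of $\xi_u$, then $\xi_u(K)$ is critical and $L_u(K)<\eps$.}

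Apply (\ref{eq:paste}) with $\zeta'=\xi_u(K)$ to small neighbourhoods of $K$. It gives $\beta(\zeta)\le\max\{c,\beta(\zeta')\}$, so $\beta(\zeta')>c$. Hence $e\le\|\zeta'\|^2\le\|\zeta\|^2<e+\eps$.

\smallskip
\emph{Step 2. If $\zeta$ is critical, then for each $t$ either $\lambda_t(\zeta)\le\eps$ or $\lambda_t(\zeta)\ge c^2$.}

The set $V=\{L_t<c^2\}$ is open. For $s<t$ we have $L_s<c^2$ on its dense subset $V\cap\cM_s$. By Step 1, $L_t<\eps$ at all continuity points in $V$.

\smallskip
\emph{Step 3. For critical $\zeta$ there are $t$ and $V$ such that $\lambda_t(\zeta)\ge c^2$, while $L_s<\eps$ on $V$ for all $s\in[r,t]$.}

The set $\Gamma=\{t:\lambda_t(\zeta)\ge c^2\}$ is nonempty, since otherwise $\omega(\zeta,\cW)\le c$. Let $\tau=\inf\Gamma$. By Step 1 with $V=\cW$, we have $L_\tau<\eps$ at all continuity points of $\xi_\tau$. So $\tau\notin\Gamma$, and $\Gamma$ accumulates at $\tau$. By upper semicontinuity in $t$, there are $t\in\Gamma$ and $K$ with $L_t(K)<\eps$. Now apply Lemma \ref{lem:lower}.

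\smallskip
\emph{Step 4. We move the source from $r$ to $t$ in small steps.}

Fix $K_0\in V$. Apply Lemma \ref{lem:flat} at each $s\in[r,t]$ and pass to a finite subcover. We obtain finitely many open intervals $J$ covering $[r,t]$, a flat vector $h$ on each, and $O\subset V$ such that
\[
\|\xi_s(K)-h_s\|^2<2\eps\qquad(K\in O,\ s\in J\cap[r,t]).
\]
Choose $r=s_0<\dots<s_k=t$ so that, for each $i$, either $s_i$ and $s_{i+1}$ lie in a common $J$ or $s_{i+1}$ is the immediate successor of $s_i$. This is possible because the supremum of the points reachable from $r$ in this way is itself reachable, and cannot be less than $t$.

Let $K\in O$ be a continuity point of every $\xi_{s_i}$, and put $\zeta^i=\xi_{s_i}(K)$. These sources are critical by Step 1, and their squared norms differ by less than $\eps$. We claim that
\[
\|\Phi^{K'}_{ts_i}\zeta^i-\Phi^{K'}_{ts_{i+1}}\zeta^{i+1}\|\le2\sqrt{2\eps}\qquad\text{for all }K'\in\cW.
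\]
If $s_i,s_{i+1}\in J$, this follows by comparing both sources with $h$. In the successor case let $\Psi=\Phi_{s_{i+1}s_i}$, which is constant by Lemma \ref{lem:dense}. The density of $\cM_{s_i}$ and $\cM_{s_{i+1}}$ and weak continuity give $\zeta^{i+1}=\Psi\zeta^i$ and $\Phi^{K'}_{ts_i}=\Phi^{K'}_{ts_{i+1}}\Psi$. So the difference vanishes.

The losses at time $t$ of $\zeta^i$ and $\zeta^{i+1}$ therefore differ by at most $\eps+4\sqrt{2\eps}\le7\sqrt\eps$, uniformly on $\cW$. Using common continuity points, we get
\[
|\lambda_t(\zeta^i)-\lambda_t(\zeta^{i+1})|\le7\sqrt\eps<c^2-\eps.
\]
But $\lambda_t(\zeta^0)\ge c^2$ and $\lambda_t(\zeta^k)=0$. This contradicts Step 2.
\end{proof}

\subsection{Equicontinuity of Gluing}

\begin{lemma}\label{lem:equi}
Let $v,w\in Z$ and $\delta>0$. Every $U$ contains a $V$ such that, for all $K,K'\in V$ and all $u\in T$, the number $(K\star_uK')(v,w)$ is within $\delta$ of $K(v,w)$ or of $K'(v,w)$.
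\end{lemma}

\begin{proof}
Choose $r\in T_v$ and $r'\in T_w$. We may assume $r<r'$, since for $r=r'$ the value at $(v,w)$ is constant. Only $u\in[r,r']$ needs attention, and then
\[
(K\star_uK')(v,w)=\langle\xi_u(K),\eta_u(K')\rangle,\qquad \xi_u=\Phi_{ur}k_v^r,\quad \eta_u=\Phi_{r'u}^*k_w^{r'}.
\]
Lemma \ref{lem:flat} and its consequences apply to $\eta$ with the order reversed.

Suppose that $\xi_u(V)$ has diameter at most $\gamma$. For $K''\in V\cap\cM_u$ we then have
\[
|K''(v,w)-\langle\xi_u(K),\eta_u(K'')\rangle|\le\gamma\|k_w^{r'}\|.
\]
Letting $K''\to K'$ gives the same bound for $K'$. The case where $\eta_u(V)$ has small diameter is symmetric. So it suffices to find $V$ such that, for each $u$, one of $\xi_u(V)$ and $\eta_u(V)$ has small diameter.

Put $\zeta=k_v^r$. By Lemma \ref{lem:stable}, choose $V_0\subset U$ with $\omega(\zeta,V_0)<\eps$. The function $n(t)=n_t(\zeta,V_0)$ is nonincreasing and lower semicontinuous. Taking successive first times at which it drops by $\eps$, we find $r=t_0<\dots<t_k=r'$ with $n(t)>n(t_i)-\eps$ on $[t_i,t_{i+1})$. For each $i$ in turn we shrink the current open set $V\subset V_0$ as follows.

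First choose a continuity point $K_0\in V$ of $\eta_{t_{i+1}}$. Shrink $V$ around it so that
\[
\|\eta_u\|^2\le\|\eta_{t_{i+1}}(K_0)\|^2+\eps\quad\text{on }V
\]
for $u=t_{i+1}$. By monotonicity of the suprema, this then holds for all $u\le t_{i+1}$. Lemma \ref{lem:flat} gives $s_i\in[t_i,t_{i+1})$ and a smaller $V$ such that $\eta_u(V)$ has diameter at most $2\sqrt{2\eps}$ for $u\in(s_i,t_{i+1}]$.

Next, the choice of $V_0$ gives $n_{s_i}(\zeta,V)>n(t_i)-2\eps$. By Lemma \ref{lem:lower} we may shrink $V$ so that
\[
n(t_i)-2\eps<\|\xi_u(K)\|\le n(t_i)\qquad(K\in V,\ u\in[t_i,s_i]).
\]
Fix a point of $V$, apply Lemma \ref{lem:flat} at each point of $[t_i,s_i]$, and take a finite subcover. On a smaller $V$, the set $\xi_u(V)$ has diameter at most $2\sqrt{4\eps\|\zeta\|+\eps}$ for all $u\in[t_i,s_i]$.

The intervals $[t_i,s_i]$ and $(s_i,t_{i+1}]$ cover $[r,r']$, and $\eps$ is arbitrary.
\end{proof}

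\begin{proof}[Proof of Theorem \ref{thm:chain}]
Every $U$ contains a closed set $\{K:|K-K_0|\le2\delta\text{ on }F\times F\}$ with $F$ finite and $K_0\in\cW$. Start from the open set where $|K-K_0|<\delta$ on $F\times F$, and apply Lemma \ref{lem:equi} to each pair in $F$. We obtain $V$ with
\[
\overline V\subset U\quad\text{and}\quad V\star_uV\subset U\ \text{ for all }u.
\]
Iterating gives $U=U_0\supset U_1\supset\cdots$ with $\overline{U_{n+1}}\subset U_n$ and $U_{n+1}\star_uU_{n+1}\subset U_n$. The intersection of these sets is nonempty, closed and invariant, so $U=\cW$. As $\cW$ is Hausdorff, it is a single point.
\end{proof}

\section{Canonical Completion for Chordal Domains}\label{sec:exist}

To pass from chains to graphs, we need enough separations that do not cross.

\begin{lemma}\label{lem:nested}
A chordal domain has a closed family $\cN$ of pairwise nested clique separations, stable under swapping sides, such that every kernel that is Markov at all members of $\cN$ satisfies (\ref{eq:can}).
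\end{lemma}

\begin{proof}
A finite chordal graph has a total order in which the earlier neighbours of each vertex form a clique \cite{Di,FG}. By compactness, so does $X$. In this order, the largest vertex of an induced path is one of its ends.

Let $\cD$ be the family of nonempty connected sets $D$ such that $N(D)$ is a clique whose points all precede all points of $D$. Suppose that $D,D'\in\cD$ have connected union and that neither contains the other. Then there are $s\in N(D)\cap D'$ and $s'\in N(D')\cap D$, and $s<s'<s$, which is absurd. So two members of $\cD$ are either comparable by inclusion, or disjoint with no edge between them. The separations $(X\setminus D,N[D])$ are therefore pairwise nested. Let $\cN$ be the closure of the set of these separations and their reverses.

If $S\in\Sigma(x,y)$, then $C_S$ or $D_S$ belongs to $\cD$. Otherwise some $s\in S$ comes after a point $c\in C_S$ and after a point $d\in D_S$. A shortest path from $c$ to $d$ in $C_S\cup\{s\}\cup D_S$ is then induced and has its largest vertex in the interior.

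Hence a kernel that is Markov on $\cN$ is Markov at a separation with separator $S$ and with $x,y$ on opposite sides. Lemma \ref{lem:graph}(a) and weak union give (\ref{eq:can}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $\Omega$ has an induced cycle of length at least four. Prescribe $1$ on its vertices and edges, except for $-1$ on one edge, and prescribe $0$ on the rest of $\Omega$. This partially reproducing kernel has no completion.

Now let $\Omega$ be chordal. By \cite[Theorem 7]{GJSW}, each finite subproblem has a completion. By Tychonoff's theorem, the set of completions is then nonempty and compact, as in \cite[Section 3]{WP}. It is closed under gluing at every clique separation. Let $\cW$ be a minimal nonempty closed set of completions that is closed under gluing at the members of $\cN$. We show that $K(x,y)$ is constant on $\cW$ for each nonadjacent pair $x,y$.

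Let $T$ consist of the $(A,B)\in\cN$ with $x\notin B$ and $y\notin A$, together with $(\{x\},X)$ and $(X,\{y\})$. Gluing at either of the last two returns one of the factors. The set $T$ is compact, and nestedness makes it totally ordered. The order is closed, so the topology of $T$ is the order topology. Let $Z$ be the union of the sets $A\cap B$ with $(A,B)\in T$, and put $T_z=\{(A,B)\in T:z\in A\cap B\}$. These intervals are closed and open.

Theorem \ref{thm:chain} applies to the restrictions to $Z$ of the members of $\cW$. It gives such a restriction $K_0$ that is Markov along $T$. The set
\[
\cW'=\{K\in\cW:K|_{Z\times Z}=K_0\}
\]
is nonempty and closed. It is closed under gluing at the members of $T$ and their reverses.

Any other $(A,B)\in\cN$ has $x,y$ on the same side, say in $A$. For $(A',B')\in T\cap\cN$ with $x\notin B'$ and $y\notin A'$, we have $A\not\subset A'$ and $A\not\subset B'$. So nestedness forces $A\supset A'$ or $A\supset B'$. Thus $Z\subset A$, and a gluing at $(A,B)$ agrees on $Z\times Z$ with its first factor.

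By minimality $\cW'=\cW$, so $K(x,y)$ is constant on $\cW$. Therefore $\cW$ is a single kernel, which is Markov at every member of $\cN$. It is canonical by Lemma \ref{lem:nested}.
\end{proof}

\section{Uniqueness of Canonical Completion}\label{sec:unique}

Let $\Omega$ be chordal, and fix nonadjacent points $x,y$. Write $\Sigma=\Sigma(x,y)$ and $Z=\{x,y\}\cup\bigcup\Sigma$. Identify $S\in\Sigma$ with $\sigma_S$, and let $T$ be the closure of $\Sigma$. This is a compact chain of clique separations $t=(A_t,B_t)$, and each $S_t=A_t\cap B_t\subset Z$ separates $x$ from $y$.

For $z\in\bigcup\Sigma$, the interval $T_z=\{t:z\in S_t\}$ is closed and open. We say that $z$ lies \emph{before} $t$ if $T_z<t$, and \emph{after} $t$ if $T_z>t$. Two vertices are nonadjacent if one lies before and the other after some $t$.

\subsection{Sufficiency}

Suppose that $K,K'$ are canonical completions with $K(x,y)\ne K'(x,y)$. We show that $\Sigma$ contains a copy of $\mathbb Q$. For $v,w\in Z$, consider the closed interval
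\[
T(v,w)=\{t:v\notin B_t,\ w\notin A_t\}.
\]

If $v,w$ are nonadjacent, then $T(v,w)$ or $T(w,v)$ meets $\Sigma$. Indeed, say $v\in S$ and $w\in S'$ with $S<S'$. Then Lemma \ref{lem:graph}(a) applies to $C_S\cup\{v\}$ and $D_{S'}\cup\{w\}$. If $v=x$ or $w=y$, use the singleton in place of the corresponding set.

Call $T(v,w)$ \emph{bad} if it meets $\Sigma$ and $K(v,w)\ne K'(v,w)$. The interval $T(x,y)$ is bad. We claim that every bad interval $T(v,w)$ contains two disjoint bad intervals.

Otherwise the bad intervals inside it intersect pairwise, and so have a common point $t$. Both kernels are Markov at $t$, so they differ at $(v,s)$ or at $(s,w)$ for some $s\in S_t$. Say they differ at $(v,s)$, so that $v$ and $s$ are nonadjacent. The interval $T(s,v)$ is empty, because its points would be both greater and less than $t$. So $T(v,s)$ is bad. But $T(v,s)\subset T(v,w)\setminus\{t\}$, a contradiction.

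Every bad interval therefore contains three disjoint ones. Pick a member of $\Sigma$ in the middle one, and repeat the construction in the outer two. The members picked are ordered like $\mathbb Q$. With Theorem \ref{thm:A}, this proves one half of Theorem \ref{thm:B}.

\subsection{Two Lemmas}

\begin{lemma}\label{lem:red}
Let $K(v,w)=\langle\varphi_v,\varphi_w\rangle$, where $\varphi_z=0$ for $z\notin Z$. If $K$ is Markov at every member of $\Sigma$, then it satisfies (\ref{eq:can}).
\end{lemma}

\begin{proof}
By Lemma \ref{lem:graph} and weak union, it suffices to show that $K$ is Markov at each clique separation $(A,B)$. Every $z\in Z$ lies on an induced path from $x$ to $y$: for $z\in S\in\Sigma$, take a shortest path in $C_S\cup\{z\}\cup D_S$. So if $x,y$ lie on one side of the separation, Lemma \ref{lem:graph}(c) puts all of $Z$ on that side, and there is nothing to prove.

Otherwise we may assume $x\notin B$ and $y\notin A$. Choose $S\in\Sigma$ with $S\subset A\cap B$. An induced path from $x$ to $y$ stays in $A$ until its last visit to $S$. Hence $Z\setminus A\subset D_S$, and likewise $Z\setminus B\subset C_S$. Now apply weak union.
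\end{proof}

Below, $I$ and $J$ denote closed dyadic subintervals of $[0,1]$, and $m$ denotes a dyadic rational in $[0,1]$. Given vectors $Y_m$ and $U_I$, the \emph{left family} of $m$ consists of the $Y_{m'}$ with $m'\le m$ and the $U_I$ with $I\subset[0,m]$. The \emph{right family} is defined symmetrically.

\begin{lemma}\label{lem:model}
For $\rho=1$ and for $\rho=1/2$ there are unit vectors $Y_m$ and $U_I$, $I\ne[0,1]$, with the following properties.
\begin{enumerate}
\item[(a)] $U_I\perp U_J$ for $I\subsetneq J$, and $\langle U_I,Y_m\rangle$ is independent of $\rho$ for $m\in I$. However, $\langle Y_{1/4},Y_{1/2}\rangle=(1+2\rho)/3$.
\item[(b)] For $0<m<1$, the left and right families of $m$ are conditionally orthogonal given $Y_m$ and the $U_I$ for which $m$ is interior to $I$.
\item[(c)] Let $I_1\supset I_2\supset\cdots$ with $|I_n|=2^{-n}$, and put $m_n=\min I_n$. Suppose that, for all large $n$, we have $m_n>0$, the vector $f$ is in the left family of $m_n$, and $g$ is in its right family. Then $f$ and $g$ are conditionally orthogonal given $(U_{I_n})_{n\ge1}$.
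\end{enumerate}
\end{lemma}

\begin{proof}
Both values of $\rho$ satisfy $\rho=\frac13+\frac23\rho^2$. Start with unit vectors $Y_0,Y_1$ with inner product $\rho^2$.

Given the family at one stage, construct the next as follows. On each half $I$ of $[0,1]$, place a rescaled copy of the family and a unit vector $U_I$ orthogonal to that copy. Replace each vector $Y$ of the copy by $\sqrt{1/3}\,U_I+\sqrt{2/3}\,Y$. Then glue the two halves along their versions of $Y_{1/2}$, so that they are conditionally orthogonal given it.

The new family has $\langle Y_0,Y_{1/2}\rangle=\langle Y_{1/2},Y_1\rangle=\rho$, and hence again $\langle Y_0,Y_1\rangle=\rho^2$. By induction each stage extends the previous one. The union is a self-similar family, and (a) follows from the recursion.

Property (b) holds for $m=1/2$ by construction, and we induct on the denominator of $m$. Let $m<1/2$. Within the left half, conditioning on $U_{[0,1/2]}$ reduces (b) to the same statement for the copy. Each vector of the right half is a multiple of $Y_{1/2}$ plus a vector orthogonal to the whole left half. So (b) holds for $m$. The case $m>1/2$ is symmetric.

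For (c), let $R_n$ be the normalized component of $Y_{m_n}$ orthogonal to $U_{I_1},\dots,U_{I_n}$. It is the vector $Y_0$ of the copy placed on $I_n$. Hence $\langle R_n,U_{I_{n+1}}\rangle$ equals $1/\sqrt3$ or $\rho/\sqrt3$.

Let $f_n$ be the projection of $f$ onto the conditioning space in (b) at $m_n$. Then $f_n$ is $\kappa_nR_n$ plus a combination of $U_{I_1},\dots,U_{I_n}$, for some $\kappa_n\in\R$. By (b), $f-f_n$ is orthogonal to $g$ and to every $U_{I_k}$. In particular
\[
\langle f,U_{I_{n+1}}\rangle=\kappa_n\langle R_n,U_{I_{n+1}}\rangle,
\]
so $\kappa_n\to0$ by Bessel's inequality. If $\Pi$ is the projection onto the closed span of the $U_{I_k}$, then
\[
|\langle f-\Pi f,g\rangle|=|\langle f_n-\Pi f_n,g\rangle|\le|\kappa_n|\to0.\qedhere
\]
\end{proof}

\subsection{Necessity}

Let $Q\subset\Sigma$ be ordered like $\mathbb Q$. By Lemma \ref{lem:red}, it suffices to find two different kernels, supported on $Z$ and Markov at each $t\in\Sigma$, that agree on $\Omega$. Vertices to which no vector is assigned below receive the zero vector.

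Since $S_t$ separates $x$ from $y$, it is contained in at most one member of $\Sigma$. As the sets $T_z$ are intervals, it follows that
\begin{equation}\label{eq:P}
S_t\not\subset S_p\quad\text{if }p,p'\in\Sigma\text{ and either }p<p'\le t\text{ or }t\le p'<p.
\end{equation}
By a \emph{triple} we mean $p<t<q$ with $p,q\in Q$ and $t\in T$, such that both $(p,t)$ and $(t,q)$ meet $Q$. Call it \emph{thin} if $S_t\subset S_p\cup S_q$.

\subsubsection*{Case 1: every nonempty open interval of $Q$ contains the ends of a thin triple}

For each dyadic interval $I$, with midpoint $m_I$, choose recursively a thin triple $p_I<t_I<q_I$ and points $p'_I\in Q\cap(p_I,t_I)$ and $q'_I\in Q\cap(t_I,q_I)$. Place the triples of the left and right halves of $I$ in $(p_I,p'_I)$ and $(q'_I,q_I)$, respectively. By (\ref{eq:P}) we can arrange that there are vertices
\[
w_I\in S_{t_I}\setminus S_{p'_I},\qquad v_I\in S_{t_I}\setminus S_{q'_I}.
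\]
Thinness gives $w_I\in S_{q_I}$ and $v_I\in S_{p_I}$.

Define $\phi(t)=\sup\{m_I:t_I\le t\}$, with $\sup\varnothing=0$. This function is nondecreasing. It equals $m_I$ on $[p'_I,q'_I]$, and $\phi(p_I)=\min I$, $\phi(q_I)=\max I$. Put $b(z)=\phi(\min T_z)$ and $d(z)=\phi(\max T_z)$, and set
\begin{align*}
Z'&=\{z:\ b(z)=m_I\text{ and }\min T_z\le t_I\text{ for some }I\},\\
Z''&=\{z:\ d(z)=m_I\text{ and }\max T_z\ge t_I\text{ for some }I\}.
\end{align*}
Then $w_I\in Z'$ and $v_I\in Z''$, with $b(w_I)=d(v_I)=m_I$.

The sets $Z'$ and $Z''$ are disjoint. Suppose $z$ belongs to them through $I$ and $J$, and let $L$ be the smallest dyadic interval containing both. Then $t_L\in[t_I,t_J]\subset T_z$. Also $p_L,q_L\notin T_z$, because $\min L<b(z)\le d(z)<\max L$. This contradicts thinness.

Next, if $t\in\Sigma$ and $\ell=\phi(t)\in(0,1)$, we claim that
\begin{equation}\label{eq:acc}
\sup\{b(w):w\in Z'\cap S_t\}=\ell=\inf\{d(v):v\in Z''\cap S_t\}.
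\end{equation}
By symmetry it suffices to prove the first equality. Suppose that $t\in[t_I,q_I]$ for intervals $I$ with $m_I$ equal or arbitrarily close to $\ell$. Then the vertices $w_I$ prove it. This always happens if $\ell$ is not dyadic. The only other possibility is that $\ell=m_I$ and $q_J<t<t_I$ for some $J$ with $\max J=m_I$. In that case (\ref{eq:P}) gives $w\in S_t\setminus S_{q_J}$, and this vertex lies in $Z'$ and has $b(w)=\ell$.

For $\theta\in[-1,1]$, take unit vectors $e',e''\in\R^2$ with inner product $\theta$. In $L^2([0,1];\R^2)$, put
\[
\varphi_w=\mathbf 1_{[0,b(w)]}\,e'\quad(w\in Z'),\qquad \varphi_v=\mathbf 1_{[d(v),1]}\,e''\quad(v\in Z'').
\]
The only inner products that depend on $\theta$ are $\langle\varphi_v,\varphi_w\rangle=\theta\,(b(w)-d(v))_+$. If $b(w)>d(v)$, then $v$ and $w$ lie on opposite sides of some $t_I$ and are nonadjacent. So these kernels agree on $\Omega$. They differ at $(v_{[0,1/2]},w_{[1/2,1]})$.

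It remains to check the Markov property at $t\in\Sigma$. If $\ell=\phi(t)$ is $0$ or $1$, all vectors on one side vanish. Otherwise, the closed span of the vectors of $S_t$ is the sum of a subspace supported in $[0,\ell]$ and a subspace supported in $[\ell,1]$. By (\ref{eq:acc}) it contains $\mathbf 1_{[0,\ell]}e'$ and $\mathbf 1_{[\ell,1]}e''$. The components orthogonal to it are therefore supported in $[0,\ell]$ for vertices before $t$, and in $[\ell,1]$ for vertices after $t$. So they are orthogonal.

\subsubsection*{Case 2: some nonempty open interval $Q_0$ of $Q$ contains the ends of no thin triple}

For every triple $p<t<q$ with ends in $Q_0$, there is now a vertex $z$ with $t\in T_z\subset(p,q)$. Given $p<q$ in $Q_0$, we may choose $t$ to be an accumulation point of $Q$. The open interval $T_z$ then contains infinitely many points of $Q$.

We can therefore choose recursively points $p_I<p'_I<q'_I<q_I$ in $Q_0$ and vertices $u_I$ with
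\[
[p'_I,q'_I]\subset T_{u_I}\subset(p_I,q_I).
\]
We do so in such a way that the intervals $[p_J,q_J]$ of the two halves $J$ of $I$ are disjoint, in their natural order, and contained in $(p'_I,q'_I)$. For dyadic $m\in(0,1)$, put
\[
G_m=\bigcup\,\{(q_I,p_J):\ \max I=m=\min J\}.
\]
These are disjoint open intervals. If $m\notin I$, then $[p_I,q_I]$ is disjoint from $G_m$, and lies on the same side of $G_m$ as $I$ does of $m$. The points $q_I$ with $\max I=m$ decrease strictly as $I$ shrinks, and the points $p_J$ with $\min J=m$ increase strictly. Hence every $t\in G_m$ is the middle of a triple inside $G_m$, and so $t\in T_z\subset G_m$ for some $z$.

Using Lemma \ref{lem:model}, put $\varphi_{u_I}=U_I$ for $I\ne[0,1]$, and put $\varphi_z=Y_m$ whenever $T_z\subset G_m$. Two distinct adjacent vertices with nonzero vectors carry one of the following:
\begin{itemize}
\item the same vector $Y_m$;
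\item $U_I$ and $U_J$, with $I$ and $J$ nested;
\item $U_I$ and $Y_m$, with $m\in I$.
\end{itemize}
Any other pair lies on opposite sides of one of the points $p_I,q_I$. By Lemma \ref{lem:model}(a), the kernels for $\rho=1$ and $\rho=1/2$ agree on $\Omega$ and are different.

We check the Markov property at $t\in\Sigma$. If $t\in G_m$, the vectors of $S_t$ include $Y_m$ and every $U_I$ with $m$ interior to $I$. The vertices before $t$ carry zero or vectors of the left family of $m$, and those after $t$ carry zero or vectors of the right family. So Lemma \ref{lem:model}(b) and weak union apply.

If $t<p_I$ for some $I\ni0$, or $t>q_I$ for some $I\ni1$, all vectors on one side of $t$ vanish.

In the remaining case, $t\ge p_I$ for all $I\ni0$, $t\le q_I$ for all $I\ni1$, and $t$ lies in no $G_m$. Descending the dyadic tree gives $I_1\supset I_2\supset\cdots$ with $t\in[p_{I_n},q_{I_n}]$ for all $n$. The nonzero vectors of $S_t$ are exactly the $U_{I_n}$. For large $n$, a given nonzero vector before $t$ is in the left family of $\min I_n>0$, and a given nonzero vector after $t$ is in its right family. So Lemma \ref{lem:model}(c) applies. This completes the proof of Theorem \ref{thm:B}.\qed

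\section{Canonical Extensions of Positive-Definite Functions}\label{sec:pd}

Let $F$ be a real continuous positive-definite function on $[-a,a]$. An extension $\tilde F$ to $\R$ is \emph{canonical} if $\tilde F(x-y)$ is a canonical completion on the band $|x-y|\le a$. Let $\cH$ be the Hilbert space of the kernel $F(u-v)$ on $[0,a]$, with generators $k_u$.

We use the following correspondence from \cite[Section 6.2]{WP}. The formula $\tilde F(t)=\langle k_0,\Phi_{|t|}k_0\rangle$ is a bijection between canonical extensions and strongly continuous contraction semigroups on $\cH$ such that
\begin{equation}\label{eq:shift}
\Phi_tk_u=k_{u-t}\qquad(0\le t\le u\le a).
\end{equation}
Combined with the classical extension theory of symmetric operators, it settles uniqueness for each individual $F$.

\begin{theorem}\label{thm:C}
If $e^{-u}\notin\cH$, then $F$ has only one positive-definite extension, and it is canonical. If $e^{-u}\in\cH$, then the canonical extensions of $F$ are in bijection with $[-1,1]$.
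\end{theorem}

\begin{proof}
For $\alpha\in C_c^\infty(0,a)$, put $f_\alpha=\int\alpha(u)k_u\,du$ and $\partial f_\alpha=f_{\alpha'}$. The operator $\partial$ is densely defined and skew-symmetric.

A contraction semigroup satisfies (\ref{eq:shift}) exactly when its generator extends $\partial$. One direction follows by differentiation. For the other, $t\mapsto f_{\alpha(\cdot+t)}$ solves the Cauchy problem of the generator for as long as the support stays in $(0,a)$. It therefore equals $\Phi_tf_\alpha$, and we let $\alpha$ concentrate at $u$.

By the Cayley transform \cite{Ph}, these generators correspond bijectively to the contractions on $\cH$ that extend the isometry $(1-\partial)f\mapsto(1+\partial)f$. Such an extension is given by an arbitrary contraction from $\operatorname{ran}(1-\partial)^\perp$ to $\operatorname{ran}(1+\partial)^\perp$. These two spaces consist of the multiples of $e^{-u}$ and of $e^u$, respectively, that lie in $\cH$. The reflection $u\mapsto a-u$ shows that they have the same dimension.

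If this dimension is one, the contractions are parametrized by $[-1,1]$. If it is zero, there is exactly one semigroup and $\partial$ is essentially skew-adjoint. This is Krein's case of a unique positive-definite extension; see \cite{JPT}.
\end{proof}

The sufficient condition for uniqueness in \cite{WP} is thus also necessary, and it holds only when there was no choice of extension to begin with. For $F(t)=e^{-|t|}$ we have $e^{-u}=k_0\in\cH$, so this function has a continuum of canonical extensions. To single out one extension requires a further principle, such as the entropy criteria of \cite{AK,Ga}.

\end{document}
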